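\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,mathptmx}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{algorithm}
\counterwithin{algorithm}{section}
\usepackage[noend]{algpseudocode}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\smallsetminus}
\newcommand{\urs}{\textup{\textsc{ur}}^{\subset}}
\newcommand{\elemx}{\textup{\textsc{elemx}}}
\newcommand{\Search}{\textup{\textsc{search}}}
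\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\poly}{poly}

\newlist{thmparts}{enumerate}{1}
\setlist[thmparts]{labelindent=\parindent,leftmargin=*,itemsep=3pt,font=\normalfont,label=(\thetheorem.\arabic*)}

\title{Element Extraction by Communication and the Power of\\ Nonlinear Messages under Limited Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two players who wish to learn something about the difference of their inputs usually exchange linear sketches. This work asks whether deterministic players can do better than that, when they have only a few rounds, for the most basic search problem of this kind.

In the problem $\urs$, Alice holds a set $X\subseteq[n]$, Bob holds a proper subset $Y$ of $X$, and they must find an element of $X\setm Y$. Polylogarithmic communication suffices with one randomized round, or with $O(\log n)$ deterministic ones. Chakrabarti and Stoeckl conjectured that $k$ deterministic rounds require $\tOmega(n^{1/k})$ bits. We disprove this conjecture for every fixed $k\ge2$, by giving a protocol of cost $\tO(n^{1/(2k-1)})$. In particular, two rounds need only $\tO(n^{1/3})$ bits, whereas two rounds of linear queries are known to cost $\tOmega(\sqrt n)$. The saving comes from a short nonlinear exchange in which the players agree on a sample that is representative of both inputs.

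We also prove that one round costs $\tTheta(\sqrt{n\log(1/\eps)})$ bits if each player may declare an $\eps$ fraction of their inputs exceptional. Thus, in one round, the quadratic gain from representative inputs is the best possible. This lower bound combines M\"obius functions with a dimension count. A matching worst-case lower bound for $k\ge2$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Linear sketching is the default tool for computing with the difference of two distributed inputs. Both players apply the same linear map, and a subtraction yields a sketch of the difference. Given randomness, one short sketch is often enough. Without it the players must interact, and one might expect that they can do no better than to choose their sketches adaptively. In this work we show that this expectation is wrong, by a polynomial factor, for a very simple search problem.

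The problem is the \emph{universal relation with a subset constraint}, introduced by Kapralov et al.~\cite{KNP17} and used by Nelson and Yu~\cite{NY19} in their lower bound for graph sketching. Alice receives $X\subseteq[n]:=\{1,\ldots,n\}$, Bob receives a proper subset $Y$ of $X$, and they must name an element that Bob lacks. Formally,
\begin{equation}\label{eq:urs}
 \urs_n=\{((X,Y),i):\ X,Y\subseteq[n],\ i\in[n],\ \text{and } Y\subsetneq X\Rightarrow i\in X\setm Y\}\,.
\end{equation}
This is the two-party form of \emph{element extraction} ($\elemx$), in which one must find an element of a nonempty set $Z$ using linear queries to its characteristic vector. Indeed, a batch of linear queries to $Z=X\setm Y$ can be answered with a single message.

The extreme cases are well understood. One randomized round costs $O(\log^2 n)$ bits~\cite{JST11}.\footnote{Throughout, $\log$ is to base $2$, and $\tO,\tOmega,\tTheta$ hide factors polylogarithmic in $n$.} One deterministic round costs $\Omega(n)$ bits, since Bob can reuse Alice's message to recover $X$ one element at a time. With unlimited interaction, binary search on the counts $|Z\cap I|$ over intervals $I$ uses $O(\log^2 n)$ bits. Splitting the interval $n^{1/k}$ ways instead gives a $k$-round protocol of cost $\tO(k\,n^{1/k})$.

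Chakrabarti and Stoeckl~\cite{CS21} proved that this last tradeoff is essentially optimal for $\elemx$, both for $k$ rounds of queries modulo a fixed $q$ (under a suitable promise on $|Z|$) and for two rounds of integer queries with polynomially bounded coefficients. They conjectured that arbitrary messages are no more useful than linear ones.

\begin{conj}[{\cite[Conjecture 1.7]{CS21}}]\label{conj:cs}
Solving $\urs_n$ deterministically in $k$ rounds requires $\tOmega(n^{1/k})$ bits of communication.
\end{conj}

Circuit complexity offers further evidence. Suppose that we only promise $|Y|<|X|$, which is all that the interval search needs. Then the problem contains the monotone Karchmer--Wigderson game for majority~\cite{KW90}, and for each fixed $k$ it does require $\Omega(n^{1/k})$ bits in $k$ rounds~\cite{Bop86,Has86}.

The main message of this paper is that Conjecture~\ref{conj:cs} is nevertheless false. With the containment promise, $k$ messages can do the work of $2k-1$ rounds of interval search.

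\subsection{Our Results and Techniques}\label{sec:results}

Write $\CC^k(\urs_n)$ for the least cost of a deterministic $k$-round protocol. Formal definitions appear in Section~\ref{sec:prelim}. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k\ge2$, we have $\CC^k(\urs_n)=O\big(k\,(n\log n)^{1/(2k-1)}\log^2 n\big)$.
\end{theorem}

This refutes Conjecture~\ref{conj:cs} for every fixed $k\ge2$. It also separates communication from linear queries. Two rounds of communication need only $O(n^{1/3}\log^{7/3}n)$ bits, while two rounds of integer queries with $\poly(n)$ coefficients must comprise $\Omega(\sqrt n/\log^{3/2}n)$ queries~\cite[Theorem 1.6]{CS21}. Consequently, that query lower bound cannot be derived from a communication lower bound for $\urs$.

Behind Theorem~\ref{thm:main} is a finer tradeoff, which shows that the problem becomes easy when the difference is either small or large.

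\begin{theorem}\label{thm:by-size}
For every $k\ge2$, under the further promise that $|X\setm Y|=d$, there is a deterministic $k$-round protocol for $\urs_n$ of cost
\[
 O\Big(k\log^2 n\cdot\min\Big\{d^{1/k},\ \big((n\log n)/d\big)^{1/(k-1)}\Big\}\Big)\,.
\]
\end{theorem}

The first term uses only linear messages. Each round of counting lets the players pass to a subset of $[n]$ that contains fewer elements of $Z$, by a factor of $s$, but still contains at least one. In the last round they recover the survivors outright. The progress measure here is the number of surviving elements of $Z$, rather than the size of the universe.

The second term is where nonlinearity enters. Let $S$ be a random subset of $[n]$ with density $p\approx(n\log n)/d^2$. Then $|X\cap S|$ and $|Y\cap S|$ are each likely to be within $pd/4$ of their means. If both are, then $|Z\cap S|$ is within $pd/2$ of $pd$, so it is positive and only $\tO(n/d)$. The point is that these two conditions do not mention $Z$: one is about $X$ alone and the other about $Y$ alone. No player can tell whether a given sample is good for $Z$, but each can tell whether it is good for their own input. This lets us remove the randomness. Alice names a whole list of samples that are all good for her, and Bob picks one from the list that is good for him. His choice travels together with his first linear message, so the exchange costs just one round. Balancing the two terms gives the exponent $1/(2k-1)$.

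It is natural to ask how much can be gained from such one-sided conditions, and whether cleverer ones would do better than sample counts. To make this precise, call a protocol \emph{$\eps$-generic} if each player may set aside an $\eps$ fraction of the inputs of each cardinality, and the protocol is correct on \emph{every} valid pair of the remaining inputs. The two inputs are then individually typical, but their difference is still worst-case. Write $\CC^k_\eps$ for the corresponding complexity.

\begin{proposition}\label{prop:generic-upper}
For $k\ge1$ and $0<\eps\le1/2$, we have $\CC^k_\eps(\urs_n)=\tO\big(k\,(n\log(1/\eps))^{1/(2k)}\big)$.
\end{proposition}

\begin{theorem}\label{thm:generic-lower}
For even $n$ and $2^{-n/1000}\le\eps\le1/100$, we have $\CC^1_\eps(\urs_n)\ge\frac1{25}\sqrt{n\log(1/\eps)}$.
\end{theorem}

These bounds determine the generic one-round complexity up to polylogarithmic factors. Whatever typicality conditions are imposed, they can reduce the cost of one round from $n$ to about $\sqrt n$, and no further. The reuse argument mentioned above is unavailable here, because the exceptional set may contain every small $Y$. Instead, we attach to almost every input $X$ a low-degree polynomial that equals $1$ at $X$ and vanishes on those subsets of $X$ that Bob can handle. A short protocol then yields too many linearly independent polynomials.

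We do not prove a matching worst-case lower bound for $k\ge2$. As far as we know, no superpolylogarithmic lower bound is known even for two rounds.

\subsection{Related Work and Connections}\label{sec:related}

The randomized one-round complexity of $\urs$ was settled in~\cite{JST11,KNP17}. For error probability $\delta\le 1/3$ it is $\tO(\log(1/\delta))$. An $\eps$-generic protocol becomes a public-coin protocol with error $2\eps$ once the universe is randomly permuted, so Theorem~\ref{thm:generic-lower} shows that genericity is a far stronger requirement than small error. On the query side, besides~\cite{CS21}, Assadi, Chakrabarty, and Khanna~\cite{ACK21} proved that interval search is optimal for finding a nonzero coordinate of a nonnegative real vector with $k$ rounds of linear queries.

Each ingredient of our protocol has a classical ancestor. Recovery from power sums is standard in coding theory and set reconciliation~\cite{MTZ03}. Our counting rounds use the usual probabilistic construction of dispersers, as in~\cite{Sip88}. The exchange in which Alice proposes a list and Bob picks from it is a Karchmer--Wigderson form of Ajtai's depth-$3$ circuits for approximate majority~\cite{Ajt83}; see also~\cite{Lau83,Vio09}. Approximate majority alone cannot beat $n^{1/k}$, because it makes no use of containment. What is new here is the combination. We ask for accuracy in both directions, so that the exchange produces a public set meeting $Z$ in \emph{few} elements, and containment then turns that small count into a short search.

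The last step of our lower bound is Smolensky's dimension argument~\cite{Smo93}. The polynomials that we feed into it come from M\"obius functions of lattices of sets, and their vanishing is a case of Rota's crosscut theorem~\cite{Rot64}. The packing argument that bounds their degree is akin to those behind Reimer's average set size theorem~\cite{Rei03} and the satisfiability coding lemma~\cite{PPZ99}. We prove what we need directly.

Three recent works touch on nearby questions. Karde\c{s} and Rossman~\cite{KR26} study Karchmer--Wigderson games with a promise on the Hamming distance, and prove lower bounds for linear protocols. Korten~\cite{Kor26} gives top-down lower bounds for parity at every constant depth. Robinson and Tan~\cite{RT26} prove a polynomial lower bound for deterministic connectivity sketches, a question that was part of the motivation for studying $\urs$ in~\cite{CS21}.

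We believe that the phenomenon behind Conjecture~\ref{conj:cs} is real, and that only its exponent needs correcting. Our upper bounds have exponents $1,\frac12,\frac13,\frac14,\ldots$ for one worst-case round, one generic round, two worst-case rounds, two generic rounds, and so on. The first two are now known to be tight.

\begin{conj}\label{conj:new}
For every fixed $k$, we have $\CC^k(\urs_n)=\tTheta(n^{1/(2k-1)})$.
\end{conj}

Section~\ref{sec:circuits} relates this question to bounded-depth formulas with arbitrary antitone functions at their leaves.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$. The inputs are always called $X$ and $Y$, and we put $Z=X\setm Y$ and $d=|Z|$. For $S\subseteq[n]$, let
\[
 x(S)=|X\cap S|\,,\qquad y(S)=|Y\cap S|\,,\qquad z(S)=|Z\cap S|\,.
\]
Since $Y\subseteq X$, we have $z(S)=x(S)-y(S)$. When evaluating a polynomial or a Boolean function at a set, we identify the set with its characteristic vector.

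\subsection{Various Definitions}

\begin{definition}[Protocol]
A deterministic \emph{$k$-round protocol} consists of $k$ messages, sent alternately by Alice and Bob, starting with Alice. Each message is a function of the sender's input and the earlier messages. The recipient of the last message outputs an element of $[n]$. The \emph{cost} is the maximum total length of the messages. Messages are prefix-free, so a protocol of cost $c$ has at most $2^c$ transcripts. We let $\CC^k(\urs_n)$ be the least cost of a $k$-round protocol that is correct whenever $Y\subsetneq X$.
\end{definition}

Under this convention, $k$ rounds of linear queries give a $k$-round protocol, as in~\cite{CS21}. It does not matter who starts, because complementing both sets exchanges the roles of the players. If both players must learn the answer, one more message of $\lceil\log n\rceil$ bits suffices, and then Theorem~\ref{thm:main} refutes Conjecture~\ref{conj:cs} for every fixed $k\ge4$.

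\begin{definition}[Generic protocol]
A protocol is \emph{$\eps$-generic} if there are families $\cA,\cB\subseteq2^{[n]}$, each omitting at most an $\eps$ fraction of the sets of each cardinality, such that the protocol is correct on all $(X,Y)\in\cA\times\cB$ with $Y\subsetneq X$. We let $\CC^k_\eps(\urs_n)$ be the least cost of an $\eps$-generic $k$-round protocol.
\end{definition}

\subsection{Useful Results from Probability}

We use three standard tail bounds. The first is a weak form of Bernstein's inequality; see, e.g.,~\cite[Chapter 2]{BLM13}.

\begin{theorem}[Bernstein]\label{thm:bernstein}
Let $\xi$ be a sum of independent $\{0,1\}$-valued random variables with $\mathbb{E}\xi\le\mu$. If $0<t\le\mu$, then $\Pr[|\xi-\mathbb{E}\xi|\ge t]\le2\exp(-t^2/(3\mu))$. \qed
\end{theorem}

\begin{theorem}[Hoeffding~\cite{Hoe63}]\label{thm:hoeffding}
Let $W$ be a uniformly random $a$-element subset of $[n]$ and let $m\in[n]$. For $t>0$, we have $\Pr\big[\,\big||W\cap[m]|-am/n\big|\ge t\,\big]\le2\exp(-2t^2/m)$. \qed
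\end{theorem}

\begin{theorem}[{\cite[Proposition 7.3.2]{MV08}}]\label{thm:anti}
Let $n$ be even and let $W$ be a uniformly random subset of $[n]$. For every integer $t\in[0,n/8]$, we have $\Pr[|W|\ge n/2+t]\ge\frac1{15}\exp(-16t^2/n)$. \qed
\end{theorem}

\section{Small Differences: Linear Messages}\label{sec:small}

We begin with the part of the protocol that could be carried out by linear queries. Its last step is the familiar recovery of a small set from its power sums.

\begin{lemma}[Recovery]\label{lem:recover}
Fix $S\subseteq[n]$ and an integer $t\ge1$. Either player can send a message of $O(t\log n)$ bits from which the other learns $z(S)$, and also learns $Z\cap S$ if $z(S)\le t$.
\end{lemma}

\begin{proof}
We may assume $t\le n$. Fix a prime $q$ with $n<q\le2n$. A player holding the set $W$ sends $|W\cap S|$ and the residues $\sum_{i\in W\cap S}i^j\bmod q$, for $j\in[t]$. By subtraction, the recipient obtains $z(S)$ and the first $t$ power sums of $Z\cap S$ modulo $q$. If $z(S)\le t$, then, as $t<q$, Newton's identities determine the polynomial $\prod_{i\in Z\cap S}(u-i)\in\mathbb{F}_q[u]$. The elements of $[n]$ are distinct modulo $q$, so its roots identify $Z\cap S$.
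\end{proof}

To reach a set $S$ with $z(S)$ this small, the players thin out $Z$ repeatedly, using one fixed family of sets.

\begin{lemma}[Thinning]\label{lem:thin}
For every integer $s\ge1$, there is a family $\cT_s$ of $O(s\log n)$ subsets of $[n]$, including $[n]$ itself, with the following property. For each $W\subseteq[n]$ with $|W|\ge12s$, some $T\in\cT_s$ satisfies $1\le|W\cap T|\le|W|/s$.
\end{lemma}

\begin{proof}
Form a random set $T$ by including each element independently with probability $1/(2s)$. Fix $W$ of size $w\ge12s$ and put $\mu=w/(2s)\ge6$. The set $T$ can fail for $W$ only if $|W\cap T|$ differs from its mean $\mu$ by at least $\mu$. By Theorem~\ref{thm:bernstein}, this has probability at most $2e^{-\mu/3}\le e^{-\mu/6}=e^{-w/(12s)}$.

Now take $\lceil12s\ln(3n)\rceil$ independent such sets. They all fail for $W$ with probability at most $(3n)^{-w}$. There are at most $n^w$ sets of size $w$, so the probability that they all fail for some $W$ is at most $\sum_{w\ge1}3^{-w}<1$. Fix a successful choice and add $[n]$ to it.
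\end{proof}

\begin{lemma}[Search]\label{lem:search}
For every $S\subseteq[n]$ and all integers $s,r\ge1$, there is a procedure $\Search_s(S,r)$, which either player may start, consisting of $r$ alternating messages of $O(s\log^2n)$ bits each, such that
\begin{thmparts}
 \item the recipient of the first message always learns $z(S)$; \label{itm:count}
 \item if $1\le z(S)\le12s^r$, then the recipient of the last message learns an element of $Z\cap S$.
\end{thmparts}
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, apply Lemma~\ref{lem:recover} with $t=12s$.

For $r>1$, the starting player, holding $W$, sends $|W\cap S\cap T|$ for every $T\in\cT_s$. This takes $O(s\log^2n)$ bits. The recipient computes all the numbers $z(S\cap T)$, which include $z(S)$. Suppose that $1\le z(S)\le12s^r$. Then some $T\in\cT_s$ satisfies
\[
 1\le z(S\cap T)\le12s^{r-1}\,.
\]
Indeed, if $z(S)\le12s$ we may take $T=[n]$, and otherwise we apply Lemma~\ref{lem:thin} to $Z\cap S$. The recipient announces such a $T$ and, in the same message, starts $\Search_s(S\cap T,r-1)$.
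\end{proof}

\section{Large Differences: Nonlinear Messages}\label{sec:large}

We now show how the players can replace a difference of size $d$ with one of size $\tO(n/d)$. Put $\lambda=\ln(8n)$. Call a power of two $D\le n$ a \emph{scale} if $D^2\ge48\lambda n$, and for each scale define
\[
 p_D=\frac{48\lambda n}{D^2}\le1\,.
\]
A set $S\subseteq[n]$ is \emph{$D$-accurate for $W$} if $\big||W\cap S|-p_D|W|\big|<p_DD/4$.

\begin{lemma}[Sampling array]\label{lem:array}
For every scale $D$, there is an $n\times n$ array of subsets of $[n]$ such that, for every $W\subseteq[n]$,
\begin{thmparts}
 \item in some row, all the entries are $D$-accurate for $W$; \label{itm:row}
 \item in every row, some entry is $D$-accurate for $W$. \label{itm:entry}
\end{thmparts}
\end{lemma}

\begin{proof}
Choose the $n^2$ entries independently, each containing each element of $[n]$ independently with probability $p=p_D$. Fix $W$. Applying Theorem~\ref{thm:bernstein} with $\mu=pn$ and $t=pD/4\le\mu$, we see that a given entry is inaccurate for $W$ with probability at most
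\[
 2\exp\Big(-\frac{pD^2}{48n}\Big)=2e^{-\lambda}=\frac1{4n}\,.
\]
A given row therefore contains an inaccurate entry with probability at most $1/4$. The rows are independent, so \ref{itm:row} fails for $W$ with probability at most $4^{-n}$. Likewise, \ref{itm:entry} fails for $W$ with probability at most $n(4n)^{-n}\le4^{-n}$. Summing over all $2^n$ sets $W$ gives a failure probability of at most $2^{1-n}<1$.
\end{proof}

Fix one such array for each scale. These arrays, like the families $\cT_s$, are part of the protocol and do not depend on the inputs.

\begin{lemma}[Sampling exchange]\label{lem:sample}
Alice can send a message of $O(\log^2n)$ bits, after which Bob can identify to her, using $O(\log n)$ bits, a set $S$ with
\[
 1\le z(S)\le\frac{240\lambda n}{d}\,.
\]
\end{lemma}

\begin{proof}
Alice sends $|X|$. For each scale $D$, she also sends the index of a row of the corresponding array whose entries are all $D$-accurate for $X$. Such a row exists by \ref{itm:row}, and there are at most $\log n$ scales.

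Bob computes $d=|X|-|Y|$ and finds the power of two $D$ with $D\le d<2D$. If $D$ is not a scale, then $d^2<4D^2<192\lambda n$, so $S=[n]$ already works.

Otherwise, by \ref{itm:entry}, the row that Alice chose for $D$ contains an entry $S$ that is $D$-accurate for $Y$. Bob identifies $S$ by its scale and column. Writing $p=p_D$, and using the accuracy of $S$ for both inputs,
\[
 |z(S)-pd|\le\big|x(S)-p|X|\big|+\big|y(S)-p|Y|\big|<\frac{pD}{2}\,.
\]
Since $D\le d<2D$, it follows that
\[
 0<z(S)<\frac{5pD}{2}=\frac{120\lambda n}{D}<\frac{240\lambda n}{d}\,.\qedhere
\]
\end{proof}

Notice that Lemma~\ref{lem:sample} spends only one round before $\Search$ can begin, since Bob may append the first message of $\Search$ to his description of $S$.

\section{The \textit{k}-Round Protocol}\label{sec:protocol}

When $d$ is known in advance, the players simply use the better of the two approaches.

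\begin{theorem}[Restatement of Theorem~\ref{thm:by-size}]
For $k\ge2$, under the promise $|X\setm Y|=d$, there is a $k$-round protocol of cost $O\big(k\log^2n\cdot\min\{d^{1/k},((n\log n)/d)^{1/(k-1)}\}\big)$.
\end{theorem}

\begin{proof}
For the first bound, run $\Search_s([n],k)$ with $s=\lceil d^{1/k}\rceil$. For the second, let $s=\lceil(20\lambda n/d)^{1/(k-1)}\rceil$ and obtain $S$ from Lemma~\ref{lem:sample}. Then $1\le z(S)\le12s^{k-1}$, so Bob can start $\Search_s(S,k-1)$ in round $2$. In either case Lemma~\ref{lem:search} gives correctness, and there are $k$ messages of $O(s\log^2n)$ bits each.
\end{proof}

In general Alice does not know $d$ when she first speaks. She therefore opens both approaches at once and lets Bob decide between them, as in Algorithm~\ref{alg:main}.

\begin{algorithm}[!ht]
\caption{~Outline of the $k$-round protocol for $\urs_n$, where $k\ge2$}\label{alg:main}
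\begin{algorithmic}[1]
 \State $s\gets\big\lceil(2\lambda n)^{1/(2k-1)}\big\rceil$
 \State Alice sends the first message of $\Search_s([n],k)$ and her message from Lemma~\ref{lem:sample}.
 \State Bob computes $d$, and uses the first bit of his reply to say whether $d\le12s^k$.
 \If{$d\le12s^k$}
   \State The players complete $\Search_s([n],k)$ in rounds $2,\ldots,k$.
 \Else
   \State Bob identifies the set $S$ given by Lemma~\ref{lem:sample}.
   \State The players run $\Search_s(S,k-1)$ in rounds $2,\ldots,k$, with Bob starting.
 \EndIf
\end{algorithmic}
\end{algorithm}

This brings us to our main result.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
For $k\ge2$, we have $\CC^k(\urs_n)=O\big(k\,(n\log n)^{1/(2k-1)}\log^2n\big)$.
\end{theorem}

\begin{proof}
Consider Algorithm~\ref{alg:main}. If $d\le12s^k$, it is correct by Lemma~\ref{lem:search}. If $d>12s^k$, then Lemma~\ref{lem:sample} and the inequality $s^{2k-1}\ge2\lambda n$ give
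\[
 1\le z(S)\le\frac{240\lambda n}{d}<\frac{20\lambda n}{s^k}\le10s^{k-1}\,,
\]
so Lemma~\ref{lem:search} applies to $\Search_s(S,k-1)$. There are $k$ messages, each of $O(s\log^2n)$ bits, and $s=O((n\log n)^{1/(2k-1)})$.
\end{proof}

\section{Generic Inputs}\label{sec:generic}

\subsection{The Upper Bound}

For generic inputs no negotiation is needed, because a fixed collection of samples will do.

\begin{proposition}[Restatement of Proposition~\ref{prop:generic-upper}]
For $k\ge1$ and $0<\eps\le1/2$, we have $\CC^k_\eps(\urs_n)=\tO\big(k\,(n\log(1/\eps))^{1/(2k)}\big)$.
\end{proposition}

\begin{proof}
Put $K=\ln(2n/\eps)>1$. Let $\cA=\cB$ consist of the sets $W$ such that
\[
 \big||W\cap[m]|-|W|\,m/n\big|<\sqrt{mK/2}\qquad\text{for every power of two } m\le n\,.
\]
By Theorem~\ref{thm:hoeffding} and a union bound, this omits at most a fraction $2ne^{-K}=\eps$ of the sets of each cardinality.

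Let $X,Y\in\cA$ with $Y\subsetneq X$. We claim that
\begin{equation}\label{eq:prefix}
 1\le z([m])\le4\sqrt{Kn}
\end{equation}
for some $m\le n$ that is either a power of two or $n$ itself. If $d^2\le4Kn$, take $m=n$. Otherwise, let $m$ be the least power of two with $m\ge2Kn^2/d^2$. Then $m<4Kn^2/d^2<n$, and
\[
 |z([m])-dm/n|<\sqrt{2mK}\le dm/n\,.
\]
Hence $0<z([m])<2dm/n<8Kn/d<4\sqrt{Kn}$, as claimed.

Put $s=\lceil(Kn)^{1/(2k)}\rceil$. Alice sends the first message of $\Search_s([m],k)$ for each of the $O(\log n)$ candidate values of $m$. By \ref{itm:count}, Bob can find one that satisfies \eqref{eq:prefix}. The players complete only that search, which succeeds because $4\sqrt{Kn}\le12s^k$. The total cost is $O((k+\log n)\,s\log^2n)$.
\end{proof}

\subsection{The Lower Bound for One Round}

Think of $\cC$, below, as the family of inputs on which Alice sends one particular message. Say that a set $Y$ is \emph{pinned} by $\cC$ if some $i\notin Y$ belongs to every member of $\cC$ that contains $Y$. This is the situation in which Bob has a safe answer. The next lemma converts Bob's knowledge into polynomials indexed by \emph{Alice's} inputs.

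\begin{lemma}\label{lem:mobius}
Let $\cC\subseteq2^{[n]}$. There are integers $N_X\ge1$ and multilinear polynomials $f_X\in\mathbb{Z}[w_1,\ldots,w_n]$, for $X\in\cC$, such that
\begin{thmparts}
 \item $\sum_{X\in\cC}N_X\le2^n$; \label{itm:packing}
 \item $\deg f_X\le n-|X|+\log N_X$; \label{itm:degree}
 \item $f_X(X)=1$, and $f_X(W)=0$ whenever $W\not\subseteq X$; \label{itm:triangular}
 \item $f_X(Y)=0$ whenever $Y$ is pinned by $\cC$. \label{itm:vanish}
\end{thmparts}
\end{lemma}

\begin{proof}
For a set $W$ contained in some member of $\cC$, let $\cl(W)$ be the intersection of all members of $\cC$ that contain $W$. The map $\cl$ preserves inclusion, and $\cl(X)=X$ for $X\in\cC$. Define
\[
 \Delta_X=\{S\subseteq X:\ \cl(X\setm S)=X\}\,,\qquad N_X=|\Delta_X|\,,
\]
and
\[
 f_X(w)=\prod_{i\notin X}(1-w_i)\cdot\sum_{S\in\Delta_X}(-1)^{|S|}\prod_{i\in S}(1-w_i)\,.
\]

Given $X\setm S$ for some $S\in\Delta_X$, we can recover $X$ as its closure, and then recover $S$. The map $(X,S)\mapsto X\setm S$ is therefore injective, which proves \ref{itm:packing}.

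The family $\Delta_X$ contains $\varnothing$. It is also closed under taking subsets: if $S'\subseteq S\in\Delta_X$, then
\[
 X=\cl(X\setm S)\subseteq\cl(X\setm S')\subseteq\cl(X)=X\,.
\]
Thus $2^{|S|}\le N_X$ for every $S\in\Delta_X$, which proves \ref{itm:degree}.

The first product in $f_X$ vanishes at every $W\not\subseteq X$. For $W\subseteq X$, we have
\begin{equation}\label{eq:euler}
 f_X(W)=\sum_{S\in\Delta_X,\ S\subseteq X\setm W}(-1)^{|S|}\,.
\end{equation}
Taking $W=X$ completes the proof of \ref{itm:triangular}.

Finally, let $Y$ be pinned by $\cC$, as witnessed by $i$. We may assume $Y\subseteq X$, so that $i\in X\setm Y$. Consider any $S\subseteq X\setm Y$ with $i\notin S$. A member of $\cC$ that contains $X\setm(S\cup\{i\})$ contains $Y$, hence contains $i$, and hence contains $X\setm S$. These two sets are thus contained in the same members of $\cC$, and have the same closure. It follows that $S\in\Delta_X$ if and only if $S\cup\{i\}\in\Delta_X$. The terms of \eqref{eq:euler} at $W=Y$ cancel in pairs, which proves \ref{itm:vanish}.
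\end{proof}

\begin{theorem}[Restatement of Theorem~\ref{thm:generic-lower}]
For even $n$ and $2^{-n/1000}\le\eps\le1/100$, we have $\CC^1_\eps(\urs_n)\ge\frac1{25}\sqrt{n\log(1/\eps)}$.
\end{theorem}

\begin{proof}
Consider an $\eps$-generic one-round protocol of cost $c$, with families $\cA$ and $\cB$. We shall use only the fact that each of them omits at most $\eps2^n$ sets. Put $L=\log(1/\eps)$ and $t=\lceil c+L\rceil$, and let
\[
 \cA^+=\{X\in\cA:|X|>n/2\}\,,\qquad\cB^-=\{Y\in\cB:|Y|\le n/2\}\,.
\]
Partition $\cA^+$ into at most $2^c$ classes according to Alice's message.

Every $Y\in\cB^-$ is pinned by every class $\cC$. If no member of $\cC$ contains $Y$, this holds vacuously, since $Y\ne[n]$. Otherwise, each member containing $Y$ does so properly, and Bob gives the same correct answer for all of them. Applying Lemma~\ref{lem:mobius} to each class separately, we obtain for every $X\in\cA^+$ an integer $N_X$ and a polynomial $f_X$ that vanishes on all of $\cB^-$.

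By \ref{itm:packing}, the number of $X\in\cA^+$ with $N_X>2^t$ is at most $2^c\cdot2^{n-t}\le\eps2^n$. Hence the family
\[
 \mathcal{G}=\{X\in\cA^+:\ |X|\ge n/2+t\text{ and }N_X\le2^t\}
\]
satisfies
\begin{equation}\label{eq:many}
 |\mathcal{G}|\ge\big|\{X\subseteq[n]:|X|\ge n/2+t\}\big|-2\eps2^n\,.
\end{equation}

Let $V$ be the span over $\mathbb{Q}$ of $\{f_X:X\in\mathcal{G}\}$. By \ref{itm:triangular}, the matrix $(f_X(X'))_{X,X'\in\mathcal{G}}$ is triangular with unit diagonal when the sets are ordered by size. So $\dim V=|\mathcal{G}|$. By \ref{itm:degree}, every polynomial in $V$ has degree at most $n/2$.

A nonzero multilinear polynomial of degree at most $n/2$ is nonzero at some set of size at most $n/2$, namely the support of any inclusion-minimal monomial appearing in it. As the members of $V$ vanish on $\cB^-$, they are determined by their values on sets outside $\cB$. Therefore $\dim V\le\eps2^n$. Combining this with \eqref{eq:many}, a uniformly random $W\subseteq[n]$ satisfies
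\[
 \Pr[|W|\ge n/2+t]\le3\eps\,.
\]

By Theorem~\ref{thm:anti}, either $t>n/8$ or $t\ge\frac14\sqrt{n\ln(1/(45\eps))}$. Since $\eps\le1/100$, we have $\ln(1/(45\eps))\ge L/9$. Since also $L\le n/1000$, both cases give $t\ge\sqrt{nL}/12$. Finally, $6\le L\le n/1000$ implies $L+1\le\sqrt{nL}/25$, and so
\[
 c\ge t-L-1\ge\Big(\frac1{12}-\frac1{25}\Big)\sqrt{nL}\ge\frac{\sqrt{nL}}{25}\,.\qedhere
\]
\end{proof}

\section{Connections Between $\urs$ and Circuit Complexity}\label{sec:circuits}

Call a Boolean function $g$ \emph{antitone} if $Y\subseteq X$ implies $g(Y)\ge g(X)$. Consider unbounded fan-in AND/OR formulas in which each leaf is either a variable or an arbitrary antitone function. The Karchmer--Wigderson correspondence~\cite{KW90} adapts to them as follows.

\begin{proposition}\label{prop:formula}
If $\urs_n$ has a $k$-round protocol of cost $c$, then every $f\colon\{0,1\}^n\to\{0,1\}$ is computed by such a formula of depth at most $k+3$ with at most $3n2^c$ leaves.
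\end{proposition}

\begin{proof}
Regard the output as one further message, giving a protocol tree of depth $k+1$ with at most $n2^c$ leaves. For a node $v$, let $\cA_v\subseteq f^{-1}(1)$ and $\cB_v\subseteq f^{-1}(0)$ consist of those inputs of Alice and Bob, respectively, that are consistent with the path to $v$. We build a formula that is $1$ on $\cA_v$ and $0$ on $\cB_v$. At a node where Alice speaks, take the OR of the formulas for its children. Where Bob speaks, take their AND.

At a leaf $v$ with output $i$, let $g$ indicate the subsets of members of $\cA_v$, and let $g_0$ indicate the subsets of those members of $\cA_v$ that omit $i$. Both functions are antitone. The formula $g_0\vee(w_i\wedge g)$ is $1$ on $\cA_v$. If $Y\in\cB_v$ is contained in some $X\in\cA_v$, then the containment is proper, since $f(X)\ne f(Y)$, and so $i\in X\setm Y$. Hence the formula is $0$ on $\cB_v$. The formula at the root computes $f$.
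\end{proof}

By Theorem~\ref{thm:main}, for fixed $k\ge2$, every Boolean function has such a formula of depth $k+3$ and size $2^{\tO(n^{1/(2k-1)})}$. For comparison, if the only antitone leaves allowed are negated variables, then parity and majority require size $2^{\Omega(n^{1/(k+2)})}$ at this depth~\cite{Has86}.

In the other direction, such formulas for the threshold functions give protocols for $\urs$. Alice announces $|X|$, and the players descend the formula for the function ``$|W|\ge|X|$,'' always moving to a subformula that is $1$ at $X$ and $0$ at $Y$. Since $Y\subseteq X$, they cannot arrive at an antitone leaf, so they arrive at a variable in $X\setm Y$. Thus, up to an additive constant in the number of rounds, Conjecture~\ref{conj:new} asks for a bounded-depth lower bound for threshold functions that survives the addition of arbitrary antitone leaves.

\end{document}
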